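\documentclass[12pt, reqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\dff}[1]{\textbf{\emph{#1}}}
\newcommand{\erk}{\hfill \ensuremath{\Diamond}}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}

\title[The monotone isomorphism theorem]{A short proof of the monotone isomorphism theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soo proved that for $p>\frac12$, independent bits of density $p$ can be turned into independent bits of density $1-p$ by an isomorphism that only changes ones into zeros. We give an elementary proof with an explicit map: read zeros and ones as left and right parentheses, and change the unmatched ones into zeros. The map works because the matching has the same law at the two densities, and at each density it determines the sequence.
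\end{abstract}

\maketitle

\section{Introduction}

For a probability vector $\mathbf p$ on $[N]=\{0,\ldots,N-1\}$, the \dff{Bernoulli shift} $B(\mathbf p)$ consists of the space $[N]^{\Z}$, the product measure $\mathbf p^{\Z}$, and the shift $(Tx)_i=x_{i+1}$. A \dff{factor} from $B(\mathbf p)$ to $B(\mathbf q)$ is a measurable map $\phi$ that sends $\mathbf p^{\Z}$ to $\mathbf q^{\Z}$ and commutes with $T$ almost everywhere. It is an \dff{isomorphism} if there is a factor $\psi$ from $B(\mathbf q)$ to $B(\mathbf p)$ such that $\psi\circ\phi$ and $\phi\circ\psi$ are the identity almost everywhere, with respect to $\mathbf p^{\Z}$ and $\mathbf q^{\Z}$ respectively. It is \dff{monotone} if $\phi(x)_i\le x_i$ for every $x$ and every $i$.

\begin{theorem}[Soo \cite{Soo}]
\label{main}
For every $p\in(\frac12,1)$, there is a monotone isomorphism from $B(1-p,p)$ to $B(p,1-p)$.
\end{theorem}

Exchanging the two symbols gives an isomorphism, so the content of the theorem is the monotonicity. When entropy strictly decreases and $\mathbf p$ stochastically dominates $\mathbf q$, monotone factors were constructed by Ball \cite{Ball} for two-symbol targets, and by Quas and Soo \cite{QS} in general. Gurel-Gurevich and Peled \cite{GGP} pointed out that the equal entropy case on two symbols had been left untreated. Soo settled it by combining the markers of Keane and Smorodinsky \cite{KS}, the star-coupling of del Junco \cite{dJ}, the Shannon--McMillan--Breiman theorem, and the Baire category method of Burton and Rothstein \cite{BR}.

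We will show that the following map proves Theorem \ref{main}.

\begin{example}
\label{ex}
Regard each $0$ as a left parenthesis and each $1$ as a right parenthesis, and match them in the usual way. Keep the matched ones, and put zeros everywhere else. For instance, if the first symbol shown below is unmatched, then
\[
\begin{array}{rccccccccccc}
x= &\cdots&1&0&0&1&1&1&0&1&1&\cdots\\
 & &\cdot&(&(&)&)&\cdot&(&)&\cdot& \\
\phi(x)= &\cdots&0&0&0&1&1&0&0&1&0&\cdots
\end{array}
\]
The inverse map changes the unmatched zeros into ones. \erk
\end{example}

The map itself is not new. Matching parentheses goes back, in this subject, to Meshalkin \cite{Mesh} (see \cite[Example 1]{Soo}), and altering the unmatched symbols of a finite word is how Greene and Kleitman \cite{GK} describe symmetric chains in the Boolean lattice. The closest earlier result is the discrete form of Burke's output theorem \cite{Burke}, as stated by Keane and O'Connell \cite[Theorem 2.1]{KO}. Their transformation, which is also the time step of the box-ball system \cite{CKST, FNRW}, is $\phi$ followed by the exchange of the two symbols. Thus Theorem \ref{main} can already be deduced from queueing theory, although we have not seen this noted. That route goes through Reich's reversibility argument \cite{Reich} for a stationary Markov chain; see Remark \ref{queue}.

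Our proof uses no Markov chain, and no entropy, approximation or category argument. It starts from an observation of Keane and Smorodinsky \cite[Lemma 3]{KS} that is also the starting point in \cite{Soo}: the occurrences of the word $01$ have the same law under both measures. In \cite{Soo} these occurrences are the markers, and the work lies in coding the fillers between them. We take as markers \emph{all} intervals enclosed by a matched pair of parentheses. They still have the same law under both measures, and now each filler is constant, so nothing is left to code. The only outside facts we need are the strong law of large numbers and the fact that a probability measure is determined by its values on a generating $\pi$-system.

\section{Markers}

Fix $p\in(\frac12,1)$. Let $X=(X_i)_{i\in\Z}$ and $Y=(Y_i)_{i\in\Z}$ be i.i.d.\ binary sequences with $\P(X_i=1)=p$ and $\P(Y_i=1)=1-p$.

To $x\in\{0,1\}^{\Z}$ attach the two-sided walk given by $S_0=0$ and $S_k-S_{k-1}=2x_k-1$. An integer interval $[i,j]$ with $i<j$ is a \dff{marker} of $x$ if
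\begin{equation}
\label{marker}
S_k<S_{i-1}=S_j \quad\text{for all } i\le k<j.
\end{equation}
This says that the parentheses at $i$ and $j$ are matched. Condition \eqref{marker} depends only on $x_i,\ldots,x_j$. It forces $x_i=0$ and $x_j=1$, and it forces $[i,j]$ to contain equally many zeros and ones. Let $M(x)$ be the set of markers of $x$, viewed as a point of the product space $\{0,1\}^{\mathcal I}$, where $\mathcal I$ is the countable set of finite intervals.

\begin{lemma}
\label{law}
The random sets $M(X)$ and $M(Y)$ have the same law.
\end{lemma}

\begin{proof}
Any two markers of a sequence are nested or disjoint. Otherwise they could be written as $[i,j]$ and $[i',j']$ with $i<i'\le j<j'$, and \eqref{marker} would give $S_{i'-1}<S_j$ for the first and $S_j<S_{i'-1}$ for the second.

Let $F$ be a finite set of intervals, with union $U$. Whether $F\subset M(x)$ depends only on the restriction of $x$ to $U$. If $F\subset M(x)$, then the maximal members of $F$ partition $U$, so this restriction has equally many zeros and ones. It therefore has probability $\big(p(1-p)\big)^{|U|/2}$ for both $X$ and $Y$. Summing over these restrictions gives
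\[
\P\big(F\subset M(X)\big)=\P\big(F\subset M(Y)\big).
\]
Such events form a $\pi$-system that generates the product sigma-algebra.
\end{proof}

\begin{lemma}
\label{ends}
Almost surely, every zero of $X$ is the left endpoint of a marker of $X$, and every one of $Y$ is the right endpoint of a marker of $Y$.
\end{lemma}

\begin{proof}
By the strong law of large numbers, almost surely the walk of $X$ tends to $+\infty$ as $k\to+\infty$. If $X_i=0$, then $S_i<S_{i-1}$, so there is a least $j>i$ with $S_j=S_{i-1}$, and $[i,j]$ is a marker. Likewise, almost surely the walk of $Y$ tends to $+\infty$ as $k\to-\infty$. If $Y_j=1$, then $S_{j-1}<S_j$, so there is a greatest $i<j$ with $S_{i-1}=S_j$, and $[i,j]$ is a marker.
\end{proof}

\section{The proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
For every $x\in\{0,1\}^{\Z}$, set
\begin{align*}
\phi(x)_i&:=\mathbf 1[\,i \text{ is the right endpoint of some marker of } x\,],\\
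\psi(x)_i&:=\mathbf 1[\,i \text{ is the left endpoint of no marker of } x\,].
\end{align*}
Both maps commute with $T$ and are measurable functions of $M(x)$. A marker begins with a zero and ends with a one, so $\phi(x)_i\le x_i\le\psi(x)_i$ for all $x$ and $i$. In particular, $\phi$ is monotone.

By Lemma \ref{law}, the pairs $(\psi(X),\phi(X))$ and $(\psi(Y),\phi(Y))$ have the same law. By Lemma \ref{ends}, $\psi(X)=X$ and $\phi(Y)=Y$ almost surely. Hence
\begin{equation}
\label{joint}
\big(X,\phi(X)\big)\eqd\big(\psi(Y),Y\big).
\end{equation}
Comparing marginals shows that $\phi$ is a factor from $B(1-p,p)$ to $B(p,1-p)$, and that $\psi$ is a factor in the other direction. The right side of \eqref{joint} lies in the set $\{(x,y):x=\psi(y)\}$, so $X=\psi(\phi(X))$ almost surely. The left side lies in $\{(x,y):y=\phi(x)\}$, so $Y=\phi(\psi(Y))$ almost surely. Thus $\phi$ is an isomorphism.
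\end{proof}

\begin{remark}
\label{queue}
For comparison, here is the queueing route. The sites at which $\phi$ changes a one into a zero are the strict record times of the walk. The transformation in \cite{KO} keeps the steps at these times and reverses all the others, which explains its relation to $\phi$. To see that it preserves the measure, one introduces the queue length $Q_n=\sup_{k\le n}S_k-S_n$, checks that it is a stationary Markov chain, and uses the reversibility of this chain. A further argument, using the returns of the queue to zero, recovers the input from the output. In the proof above, Lemma \ref{law} concerns only finite words, and the law of the output and the invertibility are both read off from \eqref{joint}. \erk
\end{remark}

\begin{remark}
Theorem \ref{main} does not ask for a finitary map, and $\phi$ is not finitary. The origin carries an unmatched one of $X$ with probability $p-(1-p)>0$, but no finite window can certify this, since a long enough run of zeros to the left of the window would match it. \erk
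\end{remark}

\section{Some other examples}

The last section of \cite{Soo} states sufficient conditions for a monotone isomorphism on larger alphabets. We do not reprove these in general, but the map $\phi$ gives explicit isomorphisms in the following cases.

\begin{theorem}
\label{swap}
Let $\mathbf p$ be a probability vector on $[N]$, and suppose that $a<b$ and $p_a<p_b$. If $\mathbf q$ is obtained from $\mathbf p$ by exchanging the entries $p_a$ and $p_b$, then there is a monotone isomorphism from $B(\mathbf p)$ to $B(\mathbf q)$.
\end{theorem}

\begin{proof}
Let $r=p_b/(p_a+p_b)\in(\frac12,1]$, and note that the proof of Theorem \ref{main} is also valid for $p=1$. Given a sequence, let $D$ be the set of sites that carry $a$ or $b$. The set $D$, together with the symbols off $D$, has the same law under $\mathbf p^{\Z}$ and $\mathbf q^{\Z}$, and $D$ is almost surely unbounded in both directions. Condition on this information, and index $D$ in increasing order by $\Z$, giving index $0$ to its least nonnegative element. Reading $a$ as $0$ and $b$ as $1$, the symbols on $D$ are i.i.d., with density $r$ under $\mathbf p^{\Z}$ and density $1-r$ under $\mathbf q^{\Z}$.

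Apply $\phi$ to these symbols and leave the others alone; if $D$ is not unbounded in both directions, change nothing. The resulting map is monotone, sends $\mathbf p^{\Z}$ to $\mathbf q^{\Z}$, and is inverted by applying $\psi$ in the same way. Since $\phi$ and $\psi$ commute with $T$, the outcome does not depend on which element of $D$ has index $0$, so the two new maps commute with $T$ as well.
\end{proof}

Any probability vector can be sorted into nonincreasing order by finitely many exchanges of this kind. Composing the maps of Theorem \ref{swap}, we obtain an explicit monotone isomorphism from $B(\mathbf p)$ to $B(\mathbf q)$ whenever $\mathbf q$ is the nonincreasing rearrangement of $\mathbf p$.

\end{document}
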